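\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,empheq,hyperref}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vH}{\mathcal{H}}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\vi}{\mathrm{i}}
\renewcommand{\d}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{assum}[thm]{Assumption}

\title{Finite time stabilization of the Euler--Bernoulli beam\\ with dry friction for all finite energy data}
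\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brezis conjectured that distributed Coulomb friction brings a vibrating string to rest in finite time, and Haraux has recently shown that this fails for general data of finite energy. We settle the corresponding question for the Euler--Bernoulli beam, where the answer is the opposite: every finite energy solution stops in finite time. This holds for hinged, clamped and cantilever beams under any static load. The stopping time is at most of the order of the energy norm of the data when this norm is large, which is optimal. The starting point is the extinction argument of B\'egout and D\'iaz for the Schr\"odinger equation with saturation, which needs a forcing term strictly below the friction threshold. For the beam the forcing is the elastic force of the unknown final state, and it may reach the threshold. We treat this critical case by means of a cubic interaction identity and a monotone family of variational problems.
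\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro}

This paper deals with the following beam equation with dry friction
\begin{empheq}[left=\empheqlbrace]{align}
\label{beam}
\frac{\partial^2u}{\partial t^2}+\frac{\partial^4u}{\partial x^4}+\mu\frac{u_t}{|u_t|}=g(x), & \text{ in } (0,\infty)\times\Omega,\\
\label{u0}
u(0)=u_0,\quad u_t(0)=u_1, & \text{ in } \Omega,
\end{empheq}
where $\Omega=(0,1),$ $\mu>0$ and $g\in L^2(\Omega).$ Either each end is hinged or clamped, or one end is clamped and the other is free. Where $u_t=0,$ the quotient $u_t/|u_t|$ may take any value in $[-1,1].$

The equation describes an elastic beam which slides on a rough plane. The friction may also be read as a distributed bang-bang feedback on the velocity. Every admissible position with $|u_{xxxx}-g|\le\mu$ is an equilibrium, and the question is whether the motion reaches one of them after a finite time.

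For the wave operator, the positive answer is a conjecture of Brezis. It appears in Haraux's thesis~\cite{H78} of 1978; see \cite{BCD,FLO,H26} for its history. Cabannes~\cite{C78,C81} verified it for strings with special initial data. Baji, Cabot and D\'iaz~\cite{BCD} gave sufficient conditions for stopping and, for certain friction laws, an alternative between stopping and exponential convergence. Haraux~\cite{H26} has just proved that a string never stops if its initial slope or velocity is unbounded. For finitely many degrees of freedom, Adly, Attouch and Cabot~\cite{AAC} proved stopping when the limit force is interior to the set of admissible friction forces, and Cabot~\cite{Cab} studied the boundary case. For distributed friction this set is a ball of $L^\infty(\Omega),$ which has no interior point in $L^2(\Omega).$

We prove that the statement conjectured by Brezis is true for the beam, in the whole energy space (Theorem~\ref{thmstop}). Nothing is assumed about the size or the sign of the data, or about the limit. To our knowledge, stopping was not known for \eqref{beam} even for general smooth data. The table places the result among the earlier ones.

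\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
Model & Data & Limit force or forcing & Rest in finite time & Ref.\\
\hline
Oscillators & all & below the threshold & yes & \cite{AAC}\\
\hline
Oscillators & all & at the threshold & or exponential decay & \cite{Cab}\\
\hline
String & special profiles & no condition & yes & \cite{C78,C81}\\
\hline
String & $\notin W^{1,\infty}\times L^\infty$ & no condition & never & \cite{H26}\\
\hline
Schr\"odinger, $N=1$ & strong & below the threshold & yes & \cite{BD}\\
\hline
Beam & finite energy & no condition & yes & Here\\
\hline
\end{tabular}
\end{center}

The approach comes from B\'egout and D\'iaz~\cite{BD}, who continue work of Carles and Gallo~\cite{CG} and study the equation $\vi\psi_t+\Delta\psi+\vi\mu\psi/|\psi|=f,$ with a potential. They treat the saturated term as a maximal monotone operator. It dissipates the $L^1$-norm, and so it absorbs any forcing with $\|f\|_{L^\infty}<\mu.$ In dimension one, interpolation between $L^1$ and a norm controlled by the flow then gives extinction in finite time. Now let $u_\infty$ be the limit of a solution of \eqref{beam}. The function $\psi=u_t+\vi(u-u_\infty)_{xx}$ satisfies
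\begin{gather}
\label{schr}
\vi\psi_t+\psi_{xx}+\vi\mu\frac{\mathrm{Re}\,\psi}{|\mathrm{Re}\,\psi|}=\vi f,\qquad f=g-u_\infty''''.
\end{gather}
This is their equation, except that the saturation sees only the real part. That difference is handled by the equipartition of energy.

The serious difficulty is that $f$ is not a datum. We only know that $\|f\|_{L^\infty}\le\mu,$ and equality does occur (Section~\ref{seccrit}). Where $f=\mu,$ an upward motion does not dissipate $\|\psi\|_{L^2}$ at all. We therefore estimate separately each of the successive times needed to halve $\|\psi\|_{L^2},$ and prove that their sum is finite. There are two steps. First, interpolation between $L^1$ and $L^3$ shows that a slow halving forces the beam to have a long way still to travel (Proposition~\ref{propI}). Second, a family of convex variational problems shows that the remaining way can be long for only a few of the halvings (Proposition~\ref{propII}).

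Some of the tools have classical models. The $L^3$-bound comes from an interaction functional, in the spirit of Bony~\cite{Bony} and of Planchon and Vega~\cite{PV}. Its error term is handled by the $L^4$-estimate of Zygmund~\cite{Zyg} and Bourgain~\cite{Bou}. The use of a monotone value function to select good parameters is akin to Struwe's monotonicity trick~\cite{Str}.

Section~\ref{exiuni} defines the solutions and states their basic properties, and Section~\ref{finite} states the main results. Section~\ref{seccrit} gives an example at the threshold. Section~\ref{secfou} contains the Fourier analysis that we need. The statements of Sections~\ref{exiuni} and~\ref{finite} are proved in Sections~\ref{proofexi} and~\ref{proofext}, respectively.

We use the following notations. Functions are real-valued, except in \eqref{schr} and in Section~\ref{secfou}. The norm of $L^p(\Omega)$ is $\|\,.\,\|_p$ and the scalar product of $L^2(\Omega)$ is $(\,.\,,.\,).$ We set $s^-=\max\{-s,0\},$ and $|I|$ is the length of an interval $I.$ The letters $C$ and $c$ stand for positive constants which depend only on the type of boundary conditions.

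\section{Existence and uniqueness of weak and strong solutions}
\label{exiuni}

\begin{assum}
\label{ass}
We have $\mu>0$ and $g\in L^2(\Omega),$ and $V$ is the subspace of $H^2(\Omega)$ defined by one of the following sets of conditions:
\begin{align*}
& y(0)=y(1)=0 && \text{(hinged)},\\
& y(0)=y'(0)=y(1)=y'(1)=0 && \text{(clamped)},\\
& y(0)=y'(0)=y(1)=0 && \text{(clamped--hinged)},\\
& y(0)=y'(0)=0 && \text{(cantilever)}.
\end{align*}
\end{assum}

The scalar product $(y,\vphi)_V=(y'',\vphi'')$ defines a norm on $V$ equivalent to that of $H^2(\Omega).$ Let $A$ be the associated self-adjoint operator of $L^2(\Omega).$ Thus $Ay=y'''',$ and $D(A)$ consists of the $y\in H^4(\Omega)\cap V$ with $y''=0$ at a hinged end and $y''=y'''=0$ at a free end. The eigenvalues of $A$ are written $k_n^4,$ with $0<k_1<k_2<\cdots.$ The energy space is $\vH=V\times L^2(\Omega).$ An \textit{equilibrium} is a $y\in D(A)$ with $\|Ay-g\|_\infty\le\mu.$ The equilibria form a closed subset of $V.$

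\begin{defi}
\label{defsol}
A \textit{strong solution} of \eqref{beam}--\eqref{u0} is a function
\begin{gather*}
u\in L^\infty_{\rm loc}\big([0,\infty);D(A)\big)\cap W^{1,\infty}_{\rm loc}\big([0,\infty);V\big)\cap W^{2,\infty}_{\rm loc}\big([0,\infty);L^2(\Omega)\big)
\end{gather*}
which satisfies \eqref{u0}, and for which there is a measurable function $U$ such that
\begin{gather}
\label{eqU}
u_{tt}+Au+\mu U=g,\qquad |U|\le1,\qquad Uu_t=|u_t|,
\end{gather}
almost everywhere in $(0,\infty)\times\Omega.$ A \textit{weak solution} is a function $u$ satisfying \eqref{u0} such that $(u,u_t)$ is the limit in $C([0,T];\vH),$ for every $T>0,$ of a sequence $(u^n,u^n_t)$ where the $u^n$ are strong solutions.
\end{defi}

The next two results are standard consequences of the theory of monotone operators; compare \cite{Bre,H78,BCD}.

\begin{thm}[\textbf{Existence, uniqueness and continuous dependence}]
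\label{thmexi}
Under Assumption~$\ref{ass},$ each $(u_0,u_1)\in\vH$ gives a unique weak solution, and the $\vH$-distance between two solutions is nonincreasing in time. If $(u_0,u_1)\in D(A)\times V$ then the solution is strong and $(u_t,u_{tt})\in L^\infty(0,\infty;\vH).$
\end{thm}

We measure the data by
\begin{gather*}
R=\mu^{-1}\big\|(u_0-A^{-1}g,u_1)\big\|_{\vH}.
\end{gather*}
Replacing $u$ with $(u-A^{-1}g)/\mu$ does not change $R,$ and reduces the problem to $\mu=1$ and $g=0.$ In that case we say that the solution is \textit{normalized}.

\begin{prop}[\textbf{Convergence to an equilibrium}]
\label{propcv}
Let $u$ be a normalized strong solution. Then $(u(t),u_t(t))\to(u_\infty,0)$ in $\vH$ as $t\to\infty,$ where $u_\infty$ is an equilibrium and $\|u_\infty\|_V\le\min\{R,k_1^{-2}\}.$ Set
\begin{gather}
\label{not1}
f=-Au_\infty,\qquad z=u_\infty-u,\qquad v=u_t,\qquad \Psi(y)=\int_\Omega(|y|-fy)\,\d x\ge0,\\
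\label{not2}
E(t)=\big\|(z(t),v(t))\big\|_{\vH},\qquad P(t)=\int_t^\infty\|v(s)\|_1\,\d s.
\end{gather}
Then $z_{tt}+Az=U-f,$ $E(0)\le2R$ and, for any $t\ge0,$
\begin{gather}
\label{ener}
\Psi(z(t))\le\int_t^\infty\Psi(v(s))\,\d s=\frac12E(t)^2,\\
\label{path}
\|z(t)\|_1\le P(t)=(f,z(t))+\frac12E(t)^2\le\|u_\infty\|_VE(t)+\frac12E(t)^2.
\end{gather}
\end{prop}

So $E(t)$ is the distance to the limit, and it is nonincreasing. The number $P(t)$ is the length in $L^1(\Omega)$ of the path which remains to be covered.

\section{Finite time stabilization}
\label{finite}

\subsection*{Stopping of the weak solutions}

\begin{thm}[\textbf{Finite time stabilization}]
\label{thmstop}
Under Assumption~$\ref{ass},$ let $(u_0,u_1)\in\vH$ and let $u$ be the weak solution of \eqref{beam}--\eqref{u0}. There exist an equilibrium $u_\infty$ and a finite time $T_\star\ge0$ such that
\begin{gather*}
\forall t\ge T_\star,\quad u(t)=u_\infty.
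\end{gather*}
The smallest such time satisfies
\begin{gather}
\label{T*}
R-k_1^{-2}\le T_\star\le C\big(R^{\frac1{16}}+R\big).
\end{gather}
\end{thm}

\begin{rmk}
We add three comments.
\begin{enumerate}
\item By \eqref{T*}, $T_\star$ is exactly of order $R$ for large data, and it tends to $0$ with $R.$ We do not claim that the exponent $\frac1{16}$ is optimal.
\item Any length, density and stiffness (constant along the beam) are covered by scaling. Since $g$ is arbitrary, so is a friction with different thresholds in the two directions.
\item The proof uses the dispersion of the beam and the dimension one. It does not apply to the wave equation or to plates.
\end{enumerate}
\end{rmk}

\subsection*{Two estimates for the strong solutions}

Theorem~\ref{thmstop} rests on the next two results. In both, $u$ is a normalized strong solution and the notations are those of \eqref{not1}--\eqref{not2}.

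\begin{prop}[\textbf{Duration of a halving}]
\label{propI}
Let $\eps>0$ and $0\le a<b,$ and assume that $\frac\eps2\le E\le\eps$ on $[a,b].$ If $\eps\ge1$ then $b-a\le C\eps.$ If $\eps\le1$ then
\begin{gather}
\label{estI}
b-a\le C\left(\frac{P(a)}\eps\right)^{\frac34}+C\eps^{\frac14}.
\end{gather}
\end{prop}

\begin{prop}[\textbf{The remaining path is rarely long}]
\label{propII}
Let $T,\delta>0.$ There is a set $X(T,\delta)\subset\Z$ with at most $T^2/\delta^2$ elements which has the following property. If $j\in\Z\setminus X(T,\delta),$ $\eps=2^{-j}\le T^2,$ $a\ge0$ and $E(a)\le\eps,$ then
\begin{gather}
\label{estII}
\frac1{T^2}\int_a^{a+T}(t-a)P(t)\,\d t\le C\Big(\delta\eps+E(a+T)+(1+T^{-1})\eps^2\Big).
\end{gather}
\end{prop}

\section{On the critical threshold}
\label{seccrit}

Suppose that $\|f\|_\infty<1,$ which corresponds to the hypothesis of~\cite{BD}. Then $\Psi(v)\ge(1-\|f\|_\infty)\|v\|_1,$ so that $P$ is bounded by a multiple of $E^2.$ By \eqref{estI}, the durations of the halvings are dominated by a geometric sequence, and the beam stops. Proposition~\ref{propII} is not needed in this case. However, the hypothesis fails for very simple solutions.

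\begin{exa}
Consider the normalized hinged beam. Let $u_c=-A^{-1}1$ and $0<\sigma\le2\pi^{-4},$ and set
\begin{gather*}
u(t,x)=u_c(x)-\sigma\cos\big(\pi^2\min\{t,\pi^{-1}\}\big)\sin(\pi x).
\end{gather*}
This is a strong solution, with $U=1$ for $t<\pi^{-1}$ and $U=f=1-\sigma\pi^4\sin(\pi x)$ for $t>\pi^{-1}.$ Hence $\|f\|_\infty=1.$ Moreover $T_\star=\pi^{-1}$ for every $\sigma,$ although $E(0)\to0$ as $\sigma\to0.$ Consequently, no inequality $E'+cE^\kappa\le0$ with fixed $c>0$ and $\kappa\in(0,1)$ can hold for all solutions.
\end{exa}

In general \eqref{path} gives only $P\le CE$ for $E\le1,$ and then \eqref{estI} yields no more than exponential decay. Proposition~\ref{propII} supplies the missing information. Roughly speaking, a halving of duration $T$ needs $P/E\ge cT^{4/3}$ by \eqref{estI}, and \eqref{estII} allows this about $T^2/T^{8/3}=T^{-2/3}$ times. These halvings take a total time of about $T^{1/3},$ which is summable over the dyadic values of $T.$ The precise argument is at the end of Section~\ref{proofext}.

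\section{Some results of Fourier Analysis}
\label{secfou}

We recall the classical description of the spectrum of $A$ (Rayleigh~\cite[Chapter~VIII]{Ray}). The eigenvalues are simple. In the four cases of Assumption~\ref{ass}, the $k_n$ are the positive roots of
\begin{gather*}
\sin k=0,\qquad \cos k\cosh k=1,\qquad \tan k=\tanh k,\qquad \cos k\cosh k=-1,
\end{gather*}
respectively. Hence, with $\omega=0,\frac12,\frac14,-\frac12$ respectively,
\begin{gather}
\label{kn}
k_n=\pi(n+\omega)+O(n^{-1}).
\end{gather}
An eigenfunction with $\|\phi_n\|_2=1$ has the form
\begin{gather}
\label{phin}
\phi_n(x)=a_ne^{\vi k_nx}+b_ne^{-\vi k_nx}+a_n'e^{-k_nx}+b_n'e^{-k_n(1-x)},
\end{gather}
and the four coefficients are bounded in $n.$ Indeed, at each end $\phi_n$ or $\phi_n''$ vanishes, so that $(1-e^{-k_1})(|a_n'|+|b_n'|)\le2(|a_n|+|b_n|).$ The last two exponentials have norm $O(k_n^{-1/2})$ in $L^2(\Omega).$ Thus $1=\|\phi_n\|_2\ge c(|a_n|+|b_n|)$ for large $n.$

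The next lemma adapts the $L^4$-estimate of \cite{Zyg,Bou} to these boundary conditions and to short times.

\begin{lem}
\label{lemL4}
Let $y$ be a finite energy solution of $y_{tt}+Ay=0,$ and let $I$ be an interval of length $\tau\le1.$ Then
\begin{gather*}
\|y_t\|_{L^4(I\times\Omega)}+\|y_{xx}\|_{L^4(I\times\Omega)}\le C\tau^{\frac18}\big\|(y(0),y_t(0))\big\|_{\vH}.
\end{gather*}
\end{lem}

\begin{proof}
By density we may work with finite sums. Let $\Phi(t,x)=\sum c_ne^{\vi(k_n^2t+k_nx)}.$ We claim that for any interval $J\subset\R$ of length $1,$
\begin{gather}
\label{zyg}
\|\Phi\|_{L^4(I\times J)}^4\le C\tau^{\frac12}\Big(\sum|c_n|^2\Big)^2.
\end{gather}
The frequencies of $\Phi^2$ are the points $(k_n^2+k_l^2,k_n+k_l).$ Consider the pairs $(n,l)$ for which this point lies in a given rectangle of size $2\tau^{-1}\times2.$ By \eqref{kn}, the sum $n+l$ takes at most $C$ values, and
\begin{gather*}
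k_n^2+k_l^2=\frac{\pi^2}2\big((n+l+2\omega)^2+(n-l)^2\big)+O(1).
\end{gather*}
For a fixed sum, $(n-l)^2$ therefore lies in an interval of length $C\tau^{-1}.$ So there are at most $C\tau^{-1/2}$ such pairs. Now majorize the indicator of $I\times J$ by a nonnegative function with integral at most $C\tau$ and with Fourier transform supported in $[-\tau^{-1},\tau^{-1}]\times[-1,1].$ Integrating $|\Phi^2|^2$ against this function and applying Schur's test gives \eqref{zyg}.

For $k,x>0$ we have $e^{-kx}=\frac1\pi\int_\R e^{\vi kxs}\frac{\d s}{1+s^2}.$ By Minkowski's inequality and \eqref{zyg},
\begin{gather*}
\Big\|\sum c_ne^{\vi k_n^2t}e^{-k_nx}\Big\|_{L^4(I\times\Omega)}
\le C\tau^{\frac18}\Big(\sum|c_n|^2\Big)^{\frac12}\int_\R\frac{(1+|s|^{-1})^{\frac14}}{1+s^2}\,\d s,
\end{gather*}
and the integral is finite. By \eqref{phin}, each of $y_t$ and $y_{xx}$ is a sum of eight series of these two kinds, up to reflections in $t$ and $x.$ The $\ell^2$-norms of their coefficients are at most $C\|(y(0),y_t(0))\|_{\vH}.$
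\end{proof}

\begin{cor}
\label{corL4}
Let $u$ be a normalized strong solution. Let $I=[a,b],$ $\eps>0$ and $\tau=\min\{\eps,1\}.$ If $E(a)\le\eps$ and $|I|\ge\tau$ then
\begin{gather*}
\int_I\int_\Omega\big(v^2+z_{xx}^2\big)^2\,\d x\,\d t\le C\eps^4\tau^{-\frac12}|I|.
\end{gather*}
\end{cor}

\begin{proof}
Cover $I$ by at most $2|I|/\tau$ intervals of length $\tau$ contained in $[a,\infty).$ We have $\|z_{tt}+Az\|_2\le2.$ On each interval, Duhamel's formula, Minkowski's inequality and Lemma~\ref{lemL4} bound the $L^4$-norms of $v$ and $z_{xx}$ by $C\tau^{1/8}(\eps+2\tau)\le C\tau^{1/8}\eps.$ It remains to add the fourth powers.
\end{proof}

\section{Proofs of the results on existence and convergence}
\label{proofexi}

\begin{proof}[\bf Proof of Theorem~\ref{thmexi}]
The operator $(y,w)\mapsto(-w,Ay),$ with domain $D(A)\times V,$ is skew-adjoint in $\vH.$ The function $(y,w)\mapsto\mu\|w\|_1-(g,w)$ is convex and continuous on $\vH.$ Its subdifferential consists of the pairs $(0,\mu U-g)$ with $|U|\le1$ and $Uw=|w|.$ Both operators are maximal monotone and the second is defined everywhere, so their sum is maximal monotone \cite[Corollaire~2.7]{Bre}. By \cite[Th\'eor\`eme~3.1]{Bre}, data in its domain give a unique globally Lipschitz trajectory, which stays in the domain, and the flow is a contraction. By the equation, $Au$ is bounded in $L^2(\Omega),$ hence weakly continuous in time. So $U=(g-u_{tt}-Au)/\mu$ is measurable and $u$ is a strong solution. The weak solutions are obtained by density.
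\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{propcv}]
Multiplying \eqref{eqU} by $u_t$ gives
\begin{gather}
\label{phys}
\frac12\frac\d{\d t}\|(u,u_t)\|_{\vH}^2+\|u_t\|_1=0.
\end{gather}
Hence $\|(u,u_t)\|_{\vH}\le R$ and $u_t\in L^1(0,\infty;L^1(\Omega)).$ So $u(t)$ has a limit $u_\infty$ in $L^1(\Omega).$ Since $u(t)$ is bounded in $D(A),$ the convergence is strong in $V$ and weak in $D(A).$ The function $\|u_t\|_1$ is Lipschitz and integrable, so it tends to $0.$ As $u_t$ is bounded in $V,$ we also get $\|u_t\|_2\to0.$ Averaging \eqref{eqU} over $(t,t+1)$ and letting $t\to\infty,$ we find $\|Au_\infty\|_\infty\le1.$ Then $\|u_\infty\|_V^2\le\|u_\infty\|_2\le k_1^{-2}\|u_\infty\|_V.$ Clearly $\|u_\infty\|_V\le R$ and $E(0)\le2R.$

The equation for $z$ is immediate. Multiplied by $z_t=-v,$ it gives $\frac12(E^2)'=-\Psi(v).$ We have $z(t)=\int_t^\infty v(s)\,\d s,$ and $\Psi$ is continuous and sublinear on $L^1(\Omega).$ This proves \eqref{ener}. Finally, \eqref{path} follows by integrating $\|v\|_1=(f,v)+\Psi(v)$ and using $(f,z)=-(u_\infty,z)_V.$
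\end{proof}

\section{Proofs of the finite time stabilization results}
\label{proofext}

Until the last step of the proof of Theorem~\ref{thmstop}, $u$ is a normalized strong solution. In addition to \eqref{not1}--\eqref{not2}, we set $M=-z_{xx},$ $F=f-U$ and $\eta=v^2+M^2.$ Then $\int_\Omega\eta\,\d x=E^2$ and
\begin{gather}
\label{sys}
v_t=-M_{xx}+F,\qquad M_t=v_{xx},\qquad |F|\le2,\qquad F^-\le1-f.
\end{gather}
The functions $v$ and $M$ are bounded in $H^2(\Omega)$ and Lipschitz in time with values in $L^2(\Omega).$ This justifies the computations below. Since $|U|\le1,$ we also have, for almost every $t>0,$
\begin{gather}
\label{VI}
\forall y\in V,\quad (z_{tt},y)+(z,y)_V\le\Psi(y).
\end{gather}

\begin{lem}[\textbf{Equipartition}]
\label{lemvir}
For almost every $t>0,$ $E^2\le4\|v\|_2^2+2\frac\d{\d t}(v,z).$
\end{lem}

\begin{proof}
Take $y=z$ in \eqref{VI}. We have $(z_{tt},z)=-\frac\d{\d t}(v,z)-\|v\|_2^2$ and $\|z\|_V^2=E^2-\|v\|_2^2,$ while $\Psi(z)\le\frac12E^2$ by \eqref{ener}.
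\end{proof}

The next lemma says that the velocity cannot concentrate on an interval where it is mostly positive and where $f$ is close to $1.$

\begin{lem}[\textbf{Interaction estimate}]
\label{lemcub}
Let $B\subset J\subset\Omega$ be concentric open intervals of radii $r$ and $2r.$ Let $I=[a,b]$ and $E(a)\le\eps.$ Set $E_J(t)^2=\int_J\eta(t,x)\,\d x$ and $\nu=\int_J(1-f)\,\d x.$ Then
\begin{align*}
r^{\frac12}\int_I\int_B|v|^3\le{}&2r^{\frac12}\int_I\int_Jv^-\eta+C\eps\int_IE_J^2\,\d t\\
&+C\eps r^2\left(E_J(a)^2+E_J(b)^2+\int_I\int_Jv^-\right)+C\eps r\nu\int_I\int_J|v|.
\end{align*}
\end{lem}

\begin{proof}
Choose $\chi\in C_c^\infty(J)$ with $0\le\chi\le1,$ $\chi=1$ on $B,$ $|\chi'|\le Cr^{-1}$ and $|\chi''|\le Cr^{-2}.$ Define
\begin{gather*}
w(t,x)=\int_0^x\chi v,\qquad\wt w(t,x)=\int_x^1\chi v,\qquad Q(t)=\int_\Omega Mw\wt w\,\d x,\qquad G=\chi F-\chi''M.
\end{gather*}
The product $w\wt w$ has compact support in $J.$ We have $(w\wt w)_x=\chi v(\wt w-w)$ and $(\wt w-w)_x=-2\chi v.$ By \eqref{sys},
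\begin{gather*}
w_t=-\chi M_x+\chi'M+\int_0^xG,\qquad\wt w_t=\chi M_x-\chi'M+\int_x^1G.
\end{gather*}
Therefore
\begin{gather*}
Q'=-\int_J\chi(vv_x+MM_x)(\wt w-w)\,\d x+\int_J\chi'M^2(\wt w-w)\,\d x+\Gamma,\\
\text{where}\quad\Gamma=\int_JM\left(\wt w\int_0^xG+w\int_x^1G\right)\d x.
\end{gather*}
One more integration by parts gives the identity
\begin{gather}
\label{cubic}
Q'+\int_J\chi^2v\,\eta\,\d x=\frac12\int_J\chi'(v^2+3M^2)(\wt w-w)\,\d x+\Gamma.
\end{gather}

Let $\alpha=\int\chi v\,\d x$ and $\beta=\int\chi|v|\,\d x.$ Then $|w|+|\wt w|\le\beta\le2r^{1/2}E_J$ and $\|M\|_{L^1(J)}\le2r^{1/2}E_J,$ and $E_J\le\eps$ on $I.$ So the first term on the right of \eqref{cubic} is at most $C\eps r^{-1/2}E_J^2,$ and
\begin{gather}
\label{cub1}
|Q|+\eps r^{\frac12}\alpha^2\le C\eps r^{\frac32}E_J^2,\qquad|\Gamma|\le2\eps r^{\frac12}\beta\|G\|_1.
\end{gather}
To estimate $\|G\|_1$ we use that $G$ is almost nonnegative and that its integral is $\alpha'.$ By \eqref{sys},
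\begin{gather*}
\|G\|_1=\alpha'+2\|G^-\|_1,\qquad\|G^-\|_1\le\nu+Cr^{-\frac32}E_J,\qquad\alpha'\le Cr+Cr^{-\frac32}E_J.
\end{gather*}
Since $0\le\beta-\alpha=2\int\chi v^-\le2\beta,$ it follows that
\begin{gather}
\label{cub2}
\beta\|G\|_1=\alpha\alpha'+(\beta-\alpha)\alpha'+2\beta\|G^-\|_1\le\frac12(\alpha^2)'+Cr\int_Jv^-+2\nu\beta+Cr^{-1}E_J^2.
\end{gather}
Integrate \eqref{cubic} over $I,$ use \eqref{cub1}, \eqref{cub2} and $|v|=v+2v^-,$ and multiply by $r^{1/2}.$ This gives the lemma.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{propI}]
Let $I=[a,b].$ For any measurable $O\subset\Omega,$ H\"older's inequality gives
\begin{gather}
\label{hold}
\int_I\int_Ov^2\le\left(\int_I\int_O|v|\right)^{\frac23}\left(\int_I\int_\Omega\eta^2\right)^{\frac13}.
\end{gather}
Let first $\eps\ge1.$ We may assume that $|I|\ge1.$ By \eqref{path}, $P(a)\le C\eps^2.$ Lemma~\ref{lemvir}, \eqref{hold} and Corollary~\ref{corL4} give $\eps^2|I|\le C\eps^{8/3}|I|^{1/3}+C\eps^2.$ Hence $|I|\le C\eps.$

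Let now $\eps\le1,$ and define $\ell>0$ by $P(a)=\eps\ell^2.$ Since $\Psi(v)\le2\|v\|_1,$ \eqref{ener} and \eqref{path} show that
\begin{gather}
\label{ell}
\tfrac14\eps^{\frac12}\le\ell\le C.
\end{gather}
We have to prove that $|I|\le C(\ell^{3/2}+\eps^{1/4}).$ So we may assume that $|I|\ge\ell^{3/2}+\eps^{1/4}.$ In particular $|I|\ge\eps,$ and Corollary~\ref{corL4} gives
\begin{gather}
\label{L4}
\int_I\int_\Omega\eta^2\le C\eps^{\frac72}|I|.
\end{gather}

\noindent\textbf{Step~1:} The motion has essentially the sign of the remaining displacement.\\
Set
\begin{gather*}
Z=z(a)=\int_a^\infty v\,\d t,\qquad m=\int_a^\infty|v|\,\d t,\qquad D=m-fZ,\qquad\wt v=(v\sign Z)^-.
\end{gather*}
From $fZ\le|Z|\le m$ and \eqref{ener} we obtain
\begin{gather}
\label{D}
\int_\Omega D\,\d x\le\frac{\eps^2}2,\qquad0\le|Z|-fZ\le D,\qquad m\le|Z|+D,\qquad\int_a^\infty\wt v\,\d t\le\frac{m-|Z|}2\le\frac D2.
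\end{gather}
Moreover $\|Z\|_1\le\eps\ell^2$ and $\|Z\|_{H^2(\Omega)}\le C\eps.$ By the Sobolev and Gagliardo--Nirenberg inequalities, and because $Z(0)=0,$
\begin{gather}
\label{Zbd}
\|Z'\|_\infty\le C\eps,\qquad\|Z\|_\infty\le\|Z'\|_1\le C\|Z\|_1^{\frac12}\|Z\|_{W^{2,1}(\Omega)}^{\frac12}\le C\eps\ell.
\end{gather}
Let $S=\big\{x\in\Omega;\ |Z(x)|\ge\eps^{3/2}\text{ and }\dist(x,\partial\Omega)\ge\eps^{1/2}\big\}.$ By \eqref{D} and \eqref{Zbd}, $\int_{\Omega\setminus S}m\le C\eps^{3/2}.$ Then \eqref{hold} and \eqref{L4} give
\begin{gather}
\label{out}
\int_I\int_{\Omega\setminus S}v^2\le C\eps^2\eps^{\frac16}|I|^{\frac13}.
\end{gather}

\noindent\textbf{Step~2:} A covering of $S.$\\
For $x\in S,$ let $\rho(x)$ be the largest $s\in(0,\ell]$ such that $(x-s,x+s)\subset\Omega$ and $\sup|Z|\le2\inf|Z|$ on this interval. Both conditions pass to subintervals, so $\rho$ is $1$-Lipschitz on $S.$ By \eqref{ell} and \eqref{Zbd}, $\rho\ge c\eps^{1/2}.$

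Vitali's lemma provides finitely many points $x_i\in S$ such that, with $r_i=\rho(x_i)/4,$ the intervals $B_i=(x_i-r_i,x_i+r_i)$ cover $S$ and the concentric intervals of radii $r_i/5$ are disjoint. Let $J_i=(x_i-2r_i,x_i+2r_i).$ If two of the $J_i$ meet, the ratio of their radii is at most $3,$ by the Lipschitz bound. Hence the $J_i$ have bounded overlap. Set $h_i=|Z(x_i)|$ and $d_i=\int_{J_i}D\,\d x.$ On $J_i$ the function $Z$ has a constant sign and $h_i/2\le|Z|\le2h_i.$ Also
\begin{gather}
\label{di}
h_i\ge\eps^{\frac32},\qquad\sum_id_i\le C\eps^2,\qquad\int_I\int_{J_i}|v|\le\int_{J_i}m\le8r_ih_i+d_i.
\end{gather}

\noindent\textbf{Step~3:} We prove that
\begin{gather}
\label{wL1}
\sum_ir_i^{-\frac12}\int_I\int_{B_i}|v|\le C\eps\ell^{\frac32}.
\end{gather}
We have $\sum r_i^{-1/2}d_i\le C\eps^{7/4}\le C\eps\ell^{3/2}$ by \eqref{ell}. In view of \eqref{di}, it remains to bound $\sum r_i^{1/2}h_i.$ There are three kinds of indices.
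\begin{itemize}
\item If $\rho(x_i)=\ell$ then $r_i^{1/2}h_i\le C\ell^{-1/2}\int_{J_i}|Z|.$ These indices contribute at most $C\ell^{-1/2}\|Z\|_1.$
\item For each $s>0,$ at most $C$ indices satisfy $\rho(x_i)=\dist(x_i,\partial\Omega)$ and $s<r_i\le2s.$ Summing over the dyadic $s\le\ell,$ we see that the indices with $\rho(x_i)=\dist(x_i,\partial\Omega)$ contribute at most $C\ell^{1/2}\|Z\|_\infty.$
\item For the other indices, maximality gives $\max|Z|=2\min|Z|$ on $K_i=[x_i-4r_i,x_i+4r_i].$ So $h_i\le2\int_{K_i}|Z'|.$ The $K_i$ with $s<r_i\le2s$ have bounded overlap. Summing again over the dyadic $s\le\ell,$ we get a contribution of at most $C\ell^{1/2}\|Z'\|_1.$
\end{itemize}
By $\|Z\|_1\le\eps\ell^2$ and \eqref{Zbd}, each contribution is at most $C\eps\ell^{3/2}.$

\medskip
\noindent\textbf{Step~4:} We prove that
\begin{gather}
\label{wL3}
\sum_ir_i^{\frac12}\int_I\int_{B_i}|v|^3\le C\eps^3|I|.
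\end{gather}
Apply Lemma~\ref{lemcub} on $B_i\subset J_i,$ to the solution $u$ if $Z>0$ on $J_i,$ and to the solution $-u$ otherwise. In both cases, the negative part of the velocity is $\wt v,$ and the number $\nu$ is
\begin{gather*}
\nu_i=\int_{J_i}(1-f\sign Z)\,\d x\le\frac{2d_i}{h_i},
\end{gather*}
by \eqref{D}. So \eqref{di} gives
\begin{gather*}
r_i\nu_i\int_I\int_{J_i}|v|\le16r_i^2d_i+\frac{2r_id_i^2}{h_i}\le C\big(\ell^2+\eps^{\frac12}\big)d_i.
\end{gather*}
We also have $\int_I\int_{J_i}\wt v\le d_i/2.$ Summing over $i$ and using the bounded overlap, we get
\begin{gather*}
\sum_ir_i^{\frac12}\int_I\int_{B_i}|v|^3\le C\ell^{\frac12}\int_I\int_\Omega\wt v\,\eta+C\eps^3\big(|I|+\ell^2+\eps^{\frac12}\big).
\end{gather*}
Since $\wt v\,\eta\le\wt v^{1/3}\eta^{4/3},$ H\"older's inequality, \eqref{D} and \eqref{L4} give
\begin{gather*}
\int_I\int_\Omega\wt v\,\eta\le C\eps^{\frac23}\big(\eps^{\frac72}|I|\big)^{\frac23}=C\eps^3|I|^{\frac23}.
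\end{gather*}
Our assumption on $|I|$ implies that $\ell^{1/2}\le|I|^{1/3}$ and $\ell^2+\eps^{1/2}\le C|I|.$ This proves \eqref{wL3}.

\medskip
\noindent\textbf{Step~5:} Conclusion.\\
By \eqref{wL1}, \eqref{wL3} and the Cauchy--Schwarz inequality,
\begin{gather}
\label{in}
\int_I\int_Sv^2\le C\eps^2\ell^{\frac34}|I|^{\frac12}.
\end{gather}
For $t\ge a$ we have $\|z(t)\|_1\le P(a)=\eps\ell^2.$ The Gagliardo--Nirenberg inequality $\|z\|_2\le C\|z\|_1^{4/5}\|z\|_V^{1/5}$ then gives $|(v(t),z(t))|\le C\eps^2\ell^{8/5}.$ We integrate Lemma~\ref{lemvir} over $I$ and use \eqref{out}, \eqref{in} and $E\ge\eps/2.$ The result is
\begin{gather*}
|I|\le C\Big(\ell^{\frac34}|I|^{\frac12}+\eps^{\frac16}|I|^{\frac13}+\ell^{\frac85}\Big).
\end{gather*}
Young's inequality and \eqref{ell} yield $|I|\le C(\ell^{3/2}+\eps^{1/4}),$ which is \eqref{estI}.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{propII}]
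For $j\in\Z,$ let $\gamma_j=2^j\delta$ and
\begin{gather*}
W_j=\max_{\vphi\in V}\left\{(f,\vphi)-\frac12\|\vphi\|_V^2-\frac1{2T^2}\|\vphi\|_2^2-\gamma_j\Psi(\vphi)\right\}.
\end{gather*}
The functional is continuous and strongly concave, so it has a unique maximizer $\vphi_j.$ Since $\|f\|_2\le1$ and $\Psi\ge0,$ we have $0\le W_j\le T^2/2.$ Using $\vphi_j$ as a competitor for $W_{j-1},$ we get $W_{j-1}\ge W_j+\frac12\gamma_j\Psi(\vphi_j).$ Hence
\begin{gather*}
\sum_{j\in\Z}\gamma_j\Psi(\vphi_j)\le T^2.
\end{gather*}
So the set $X(T,\delta)=\{j\in\Z;\ \gamma_j\Psi(\vphi_j)\ge\delta^2\}$ has at most $T^2/\delta^2$ elements.

Let $j,$ $\eps$ and $a$ be as in the statement, and write $\vphi=\vphi_j$ and $\gamma=\gamma_j=\delta/\eps.$ From $j\notin X(T,\delta)$ and $W_j\ge0$ we obtain
\begin{gather}
\label{phi}
\Psi(\vphi)\le\delta\eps,\qquad\|\vphi\|_2\le2T^2,\qquad\|\vphi\|_\infty\le C\|\vphi\|_V\le CT.
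\end{gather}
For $y\in V$ and $s>0,$ we have $\Psi(\vphi+sy)\le\Psi(\vphi)+s\Psi(y).$ Comparing $\vphi$ with $\vphi+sy$ and letting $s\to0,$ we find
\begin{gather}
\label{opt}
(f,y)\le(\vphi,y)_V+T^{-2}(\vphi,y)+\gamma\Psi(y).
\end{gather}
Set $Y(t)=(z(t),\vphi).$ Add \eqref{VI} with $y=\vphi$ to \eqref{opt} with $y=z(t).$ The scalar products in $V$ cancel. By \eqref{ener}, \eqref{path} and \eqref{phi}, for almost every $t>a,$
\begin{gather*}
Y''-T^{-2}Y+P\le\Psi(\vphi)+\frac{\gamma+1}2E^2\le2\delta\eps+\eps^2.
\end{gather*}
Let $b=a+T.$ We multiply by $T\sinh\frac{t-a}T,$ which is at least $t-a,$ and integrate over $(a,b).$ This gives
\begin{gather*}
\int_a^b(t-a)P(t)\,\d t\le T^2(2\delta\eps+\eps^2)-Y(a)+Y(b)\cosh1-TY'(b)\sinh1.
\end{gather*}
By \eqref{phi}, $|Y(b)|+T|Y'(b)|\le CT^2E(b).$

It remains to bound $-Y(a).$ Let $Z=z(a).$ At a point where $Z\vphi<0,$ one of $fZ$ and $f\vphi$ is nonpositive. Therefore $-Z\vphi\le|Z|(|\vphi|-f\vphi)+|\vphi|(|Z|-fZ)$ almost everywhere. By \eqref{ener} and \eqref{phi},
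\begin{gather*}
-Y(a)\le\|Z\|_\infty\Psi(\vphi)+\|\vphi\|_\infty\Psi(Z)\le C\delta\eps^2+CT\eps^2.
\end{gather*}
Since $\eps\le T^2,$ \eqref{estII} follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thmstop}]
We may assume that $u$ is normalized. In Steps~1--3 it is a strong solution.

\medskip
\noindent\textbf{Step~1:} The halvings.\\
For $j\in\Z,$ let $t_j=\min\{t\ge0;\ E(t)\le2^{-j}\}$ and $\tau_j=t_{j+1}-t_j.$ These numbers are finite by Proposition~\ref{propcv}, and $E(t)=0$ whenever $t\ge\sum_j\tau_j.$ If $\tau_j>0$ then $2^{-j-1}\le E\le2^{-j}$ on $[t_j,t_{j+1}],$ and $2^{-j}\le2E(0)\le4R.$ So Proposition~\ref{propI} gives
\begin{gather}
\label{neg}
\sum_{j<0}\tau_j\le CR.
\end{gather}
If $j\ge0$ and $\tau_j>0,$ then $2^jP(t_j)\le C\min\{1,R\}$ by \eqref{path}. By \eqref{estI}, there is a constant $C_1\ge1$ such that
\begin{gather}
\label{tau}
\forall j\ge0,\quad\tau_j\le C_1\min\{1,R\}^{\frac14}.
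\end{gather}

Call an index $j\ge0$ \textit{dominant} if $\tau_j>0$ and $\tau_l\le(1+l-j)^2\tau_j$ for all $l\ge j.$ Let $i\ge0$ with $\tau_i>0.$ By \eqref{tau}, the quotient $\tau_j/(1+j-i)^2$ attains its maximum over $j\ge i.$ A maximizer $j$ is dominant, because $1+l-i\le(1+l-j)(1+j-i)$ for $l\ge j.$ It satisfies $\tau_i\le\tau_j/(1+j-i)^2.$ Summing over $i,$ we get
\begin{gather}
\label{dom}
\sum_{i\ge0}\tau_i\le\frac{\pi^2}6\sum_{j\text{ dominant}}\tau_j.
\end{gather}

\noindent\textbf{Step~2:} Counting the dominant indices.\\
Let $n_0$ be a large integer, to be fixed independently of the solution. For $n\ge1,$ set
\begin{gather*}
\theta=C_12^{-n},\qquad q=n+n_0,\qquad T=16q^3\theta,\qquad\delta=\theta^{\frac43}q^{-7},
\end{gather*}
and let $\Lambda_n$ be the set of dominant $j$ with $\theta<\tau_j\le2\theta.$ Note that $T\ge\theta\ge2^{-q}.$ We claim that
\begin{gather}
\label{claim}
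\Lambda_n\subset\{0,1,\ldots,5q-1\}\cup X(T,\delta).
\end{gather}
Suppose on the contrary that $j\in\Lambda_n,$ $j\ge5q$ and $j\notin X(T,\delta).$ Let $a=t_j$ and $\eps=2^{-j}.$ Then $\eps\le2^{-5q}\le T^2$ and $\eps^{1/4}\le2^{-q/4}\theta.$

For $a\le t\le a+\theta/2,$ apply \eqref{estI} on $[t,t_{j+1}],$ whose length is at least $\theta/2.$ If $n_0$ is large, the term $C\eps^{1/4}$ is at most $\theta/4.$ Hence $P(t)\ge c\eps\theta^{4/3},$ and
\begin{gather}
\label{low}
\frac1{T^2}\int_a^{a+T}(t-a)P(t)\,\d t\ge c\eps\theta^{\frac43}q^{-6}=cq\delta\eps.
\end{gather}
On the other hand, $j$ is dominant, so $t_{j+2q}-t_j\le2\theta(2q)^3=T.$ Thus $E(a+T)\le2^{-2q}\eps.$ We also have $(1+T^{-1})\eps\le2^{-2q}$ and, if $n_0$ is large, $2^{-2q}\le2^{-4q/3}q^{-7}\le\delta.$ By Proposition~\ref{propII}, the left side of \eqref{low} is then at most $C\delta\eps.$ The constants $c$ and $C$ do not depend on $n,$ $n_0$ or $u.$ Choosing $n_0>C/c,$ we reach a contradiction. This proves \eqref{claim}.

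\medskip
\noindent\textbf{Step~3:} Summation.\\
We have $T^2/\delta^2=256q^{20}\theta^{-2/3}.$ Since $n_0$ is now fixed, \eqref{claim} gives
\begin{gather*}
\sum_{j\in\Lambda_n}\tau_j\le2\theta\big(5q+256q^{20}\theta^{-\frac23}\big)\le C2^{-\frac n4}.
\end{gather*}
By \eqref{tau}, every dominant index belongs to some $\Lambda_n$ with $2^{-n}\le\min\{1,R\}^{1/4}.$ With \eqref{neg} and \eqref{dom}, we conclude that $\sum_j\tau_j\le C(R^{1/16}+R).$ This proves the stopping and the upper bound in \eqref{T*} for strong solutions.

\medskip
\noindent\textbf{Step~4:} Weak solutions and the lower bound.\\
Let $u$ be a weak solution. Approximate its data in $\vH$ by elements of $D(A)\times V,$ of norms $R_n\to R.$ The corresponding strong solutions are equal to equilibria from the time $C(R_n^{1/16}+R_n)$ on. By Theorem~\ref{thmexi}, they converge to $u$ in the energy space, uniformly in time. Since the set of equilibria is closed, $u$ is equal to a fixed equilibrium from the time $C(R^{1/16}+R)$ on.

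Finally, \eqref{phys} and $\|u_t\|_1\le\|u_t\|_2$ give $\|(u(t),u_t(t))\|_{\vH}\ge R-t$ for strong solutions, and so for weak solutions as well. At $t=T_\star$ the left side is $\|u_\infty\|_V\le k_1^{-2}.$ This is the lower bound in \eqref{T*}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC} S.~Adly, H.~Attouch and A.~Cabot. Finite time stabilization of nonlinear oscillators subject to dry friction. In \textit{Nonsmooth Mechanics and Analysis}, Adv. Mech. Math. 12, pages 289--304. Springer, New York, 2006.

\bibitem{BCD} B.~Baji, A.~Cabot and J.~I.~D\'iaz. Asymptotics for some nonlinear damped wave equation: finite time convergence versus exponential decay results. \textit{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 24(6):1009--1028, 2007.

\bibitem{BD} P.~B\'egout and J.~I.~D\'iaz. Strong stabilization of damped nonlinear Schr\"odinger equation with saturation on unbounded domains. arXiv preprint, April 2024.

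\bibitem{Bony} J.-M.~Bony. Solutions globales born\'ees pour les mod\`eles discrets de l'\'equation de Boltzmann, en dimension 1 d'espace. \textit{Journ\'ees \'Equations aux d\'eriv\'ees partielles}, 1987.

\bibitem{Bou} J.~Bourgain. Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations. \textit{Geom. Funct. Anal.}, 3:107--156, 1993.

\bibitem{Bre} H.~Brezis. \textit{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}. North-Holland, Amsterdam, 1973.

\bibitem{C78} H.~Cabannes. Mouvement d'une corde vibrante soumise \`a un frottement solide. \textit{C. R. Acad. Sci. Paris S\'er. A-B}, 287:671--673, 1978.

\bibitem{C81} H.~Cabannes. Study of motions of a vibrating string subject to solid friction. \textit{Math. Methods Appl. Sci.}, 3:287--300, 1981.

\bibitem{Cab} A.~Cabot. Stabilization of oscillators subject to dry friction: finite time convergence versus exponential decay results. \textit{Trans. Amer. Math. Soc.}, 360:103--121, 2008.

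\bibitem{CG} R.~Carles and C.~Gallo. Finite time extinction by nonlinear damping for the Schr\"odinger equation. \textit{Comm. Partial Differential Equations}, 36:961--975, 2011.

\bibitem{FLO} K.~Fenza, M.~Labbadi and M.~Ouzahra. On finite- and fixed-time stabilization of abstract nonlinear systems with well-posedness guarantees. arXiv:2509.14376, 2025.

\bibitem{H78} A.~Haraux. \textit{Op\'erateurs maximaux monotones et oscillations forc\'ees non lin\'eaires}. Th\`ese, Universit\'e Pierre et Marie Curie, Paris, 1978.

\bibitem{H26} A.~Haraux. A necessary regularity condition for finite-time stopping of the string with dry friction. arXiv:2611.21213, 2026.

\bibitem{PV} F.~Planchon and L.~Vega. Bilinear virial identities and applications. \textit{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 42:261--290, 2009.

\bibitem{Ray} Lord Rayleigh. \textit{The Theory of Sound}, Volume I. Second edition, Macmillan, London, 1894.

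\bibitem{Str} M.~Struwe. The existence of surfaces of constant mean curvature with free boundaries. \textit{Acta Math.}, 160:19--64, 1988.

\bibitem{Zyg} A.~Zygmund. On Fourier coefficients and transforms of functions of two variables. \textit{Studia Math.}, 50:189--201, 1974.

\end{thebibliography}

\end{document}
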